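\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand\F{\mathbb F}
\newcommand\R{\mathbb R}
\newcommand\Alg{\mathcal A}
\newcommand\Blg{\mathcal B}
\newcommand\Rlg{\mathcal R}
\newcommand\Der{\mathsf D}
\newcommand\ZZ{\mathcal Z}
\newcommand\kk{\mathbf k}
\newcommand\I{\mathbf I}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\DT{\boxtimes}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Id{Id}

\begin{document}
\title{Cobordism maps for the Kauffman-state complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozsv\'ath and Szab\'o constructed a bigraded complex, generated by the Kauffman states of a knot diagram, whose homotopy type is a knot invariant. We prove that this complex is functorial under cobordisms of long knots. The proof is algebraic. We deform their algebras by a potential $u^n$, after which the bimodules of a maximum and a minimum become biadjoint. This gives a $2$-functor on undecorated tangle cobordisms. The maps on the original complex are its limit for large $n$.
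\end{abstract}
\maketitle

\section{Introduction}

Let $\F=\mathbb Z/2$. In \cite{OS}, Ozsv\'ath and Szab\'o associate to a knot diagram $D$ a bigraded complex $C^-(D)$ over $\F[U]$, freely generated by Kauffman states. They build it by cutting $D$ into horizontal strips and tensoring together one bimodule for each strip. Their main theorem \cite[Theorem~11.5]{OS} says that its homotopy type, and hence its homology $H^-(K)$, is an invariant of the oriented knot. The proof gives a homotopy equivalence for each move on diagrams. It does not compare different sequences of moves, and it does not produce maps from surfaces.

This paper strengthens invariance to functoriality. A \emph{tangle} is a compact oriented one-manifold in $\R^2\times[0,1]$ that meets the top and bottom planes transversely in standard points, half of them oriented upwards. A \emph{cobordism} between tangles is a compact oriented surface in $\R^2\times[0,1]\times[0,1]$ which is a product along the ends of the tangles. The last coordinate is called \emph{time}, and isotopies of cobordisms fix the boundary. The diagrams of \cite{OS} have a marked global minimum. Deleting it leaves a \emph{long knot}, that is, one arc with both ends on the bottom plane.

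\begin{thm}\label{thm:main}
Let $D_0,D_1$ be diagrams of long knots $K_0,K_1$. Each connected cobordism $\Sigma$ from $K_0$ to $K_1$ induces an $\F[U]$-linear chain map
\[C^-(\Sigma)\colon C^-(D_0)\to C^-(D_1),\]
well defined up to homotopy, with the following properties.
\begin{enumerate}[label=(F-\arabic*)]
\item\label{F1} If $\Sigma$ has genus $g$, the map sends $H^-_d(K_0,s)$ to $H^-_d(K_1,s+g)$.
\item\label{F2} Isotopic cobordisms induce homotopic maps.
\item\label{F3} The product cobordism induces the identity, and $C^-(\Sigma'\circ\Sigma)\simeq C^-(\Sigma')\circ C^-(\Sigma)$.
\item\label{F4} The trace of a Reidemeister or bridge move induces the equivalence that \cite{OS} assigns to this move.
\item\label{F5} A ribbon concordance induces a map with a left homotopy inverse.
\end{enumerate}
\end{thm}

The maps come from morphisms of type $D$ structures, so they also act on the $U=0$ complex $\widehat C(D)$. By \ref{F2} and \ref{F4}, the equivalence given by a sequence of moves depends only on the homotopy class of the isotopy that it describes.

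\subsection{Deforming the bimodules}
A cobordism between knots passes through links, and the tensor products of \cite{OS} are not defined when a component closes up. We first pass to a Koszul dual setting in which they always converge. There a small circle contributes a factor of infinite rank, which admits a birth map but is unsuited to a death map. We then add a potential, which cuts this factor down to $\F[U]/(U^n)$.

For each set $S$ of oriented endpoints we define a ring $\Rlg_S$, a polynomial extension of the algebra in \cite{OS}, with a central element $w_S$ that depends on $n$. Tangles will give factorizations of these elements.

\begin{thm}\label{thm:tangles}
Fix an odd integer $n\geq3$. To each tangle $T$, possibly with closed components, one can assign a bimodule factorization $\ZZ(T)$, defined up to canonical isomorphism in the derived category. To each cobordism $\Sigma$ from $T_0$ to $T_1$ one can assign a morphism
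\[\ZZ(\Sigma)\colon\ZZ(T_0)\to\ZZ(T_1)\]
of degree $(n-1)(\chi(\Sigma)-\chi(T_0))$, which depends only on the isotopy class of $\Sigma$. These assignments take stacking to tensor product and composition in time to composition. If $T$ has no closed components, $\ZZ(T)$ is a deformation of the Koszul transform of its bimodule from \cite{OS}.
\end{thm}

\subsection{Earlier work}
The construction of \cite{OS} was extended to $\mathbb Z[U,V]/(UV)$ in \cite{OS2}, which also treats crossing changes. It was identified modulo $2$ with knot Floer homology in \cite{OS3}. Holomorphically defined knot Floer homology is natural \cite{JTZ} and functorial under decorated cobordisms \cite{Juh,Zem,AE}; see \cite{Mah} for recent work on computing those maps from grid diagrams. The identification in \cite{OS3} concerns isomorphism types, and does not describe these maps on Kauffman states or on bimodules. As far as we know, neither naturality nor cobordism maps were previously established for the construction of \cite{OS}. Theorem~\ref{thm:tangles} also differs from the holomorphic results in that it needs no basepoints or dividing curves.

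Several ideas are borrowed. The potential $u^n$ is that of Khovanov and Rozansky \cite{KR}, and Dowlin \cite{Dow} used it in knot Floer homology. Similar curved modules appear in \cite{OS3} and \cite{GH}. Adjunctions defined by residues are familiar from \cite{CM}. Proving functoriality by showing that morphism spaces are one-dimensional is the method of Khovanov \cite{Kho} and Bar-Natan \cite{BN}. Property \ref{F5} is Zemke's theorem \cite{ZemR} in the holomorphic theory, and we include it to show that our maps are not degenerate.

We do not prove that our maps agree with those of Juh\'asz and Zemke. We also do not treat integer coefficients or the ring $\F[U,V]/(UV)$.

\subsection{Organization}
Section~\ref{sec:prelim} recalls what we need from \cite{OS}. Section~\ref{sec:fact} converts bimodules into factorizations, and Section~\ref{sec:deform} deforms them. Section~\ref{sec:dual} proves biadjointness. Theorem~\ref{thm:tangles} is proved in Section~\ref{sec:cob}, and Theorem~\ref{thm:main} in Sections~\ref{sec:limit} and~\ref{sec:ribbon}.

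\section{Algebraic preliminaries}\label{sec:prelim}

We use type $D$ structures, $DA$ bimodules and the tensor product $\DT$ as in \cite[Section~2]{OS} and \cite{LOT}. All bimodules and morphisms are strictly unital. The integer $n$ is fixed until Section~\ref{sec:limit}.

\subsection{The algebras}
Consider $2k$ points, and let $S$ be the set of those oriented upwards. Usually $|S|=k$. The algebra $\Blg=\Blg(2k,k)$ has idempotents $\I_\x$ indexed by $k$-element subsets $\x=\{x_1<\dots<x_k\}$ of $\{0,\dots,2k\}$. They span a subring $\kk$. It is generated over $\kk$ by $L_i$, $R_i$ and central elements $U_i$, which have weights $\frac12,\frac12,1$ at the point $i$. An anti-automorphism exchanges $L_i$ and $R_i$.

By \cite[Proposition~3.7]{OS}, $\I_\x\Blg\I_\y$ vanishes unless $\x$ and $\y$ are \emph{close}, meaning that $|x_j-y_j|\leq1$ for all $j$. In that case it is a cyclic $\F[U_1,\dots,U_{2k}]$-module. Its annihilator is generated by the monomials $U_{i+1}\cdots U_j$ of the \emph{generating intervals} $[i+1,j]$. Here $i<j$ are consecutive elements of the complement of $\x\cap\y$, and the generator has weight zero at $i+1,\dots,j$.

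The differential algebra $\Alg_S$ is obtained by adjoining central elements $C_i$, for $i\in S$, with $C_i^2=0$ and $dC_i=U_i$. The Maslov and Alexander gradings $(M,A)$ are
\[
\begin{array}{c|ccc}
 & L_i,R_i&U_i&C_i\\\hline
i\notin S&(0,\tfrac12)&(0,1)&\\
i\in S&(-1,-\tfrac12)&(-2,-1)&(-1,-1).
\end{array}
\]
We call $|a|=nM(a)-2A(a)$ the \emph{degree}. All the generators above have negative degree. A graded vector space has \emph{finite type} if it is bounded above and finite dimensional in each degree.

\begin{lemma}\label{lem:ext}
The space $\Ext_{\Alg_S}(\kk,\kk)$ lies in $M\leq0$, and its part of positive weight has negative degree. The algebra $\Blg$ has a finite resolution $\Delta$ by finitely generated projective bimodules.
\end{lemma}
\begin{proof}
Let $\Alg^!$ be the algebra $\Blg(2k,k+1)$ with $C_i$ adjoined for $i\notin S$, graded with the complement of $S$ as its upward set. By \cite[Proposition~3.11]{OS}, for any subset $S$, the twisted tensor product of $\Alg_S$ with the graded dual of $\Alg^!$ has homology $\kk$. This is a semifree resolution, so $\Ext_{\Alg_S}(\kk,\kk)\cong H(\Alg^!)$. The first claim follows.

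When $S=\emptyset$, $\Alg^!$ is the Koszul complex of a finitely generated $\F[U_1,\dots,U_{2k}]$-module. Hence $\mathrm{Tor}^{\Blg}(\kk,\kk)$ is finite dimensional. This space generates the minimal bimodule resolution.
\end{proof}

\subsection{The bimodules}
A \emph{diagram} is a sequence of crossings, maxima and minima. Their $DA$ bimodules are $\mathcal P^i$ or $\mathcal N^i$, $\Omega^c$ and $\mho^c$. The input is at the top, so in a product the right-hand factor is the upper one. If $D$ has no closed components, write $X(D)$ for the tensor product of its pieces. We use the following facts.
\begin{enumerate}[label=(B-\arabic*)]
\item\label{B1} $X(D)$ is finite dimensional and bigraded. Its Alexander grading refines to a \emph{multigrading} with one coordinate for each arc, which records the signed weights at the two ends of that arc \cite[Definition~3.19]{OS}. The bimodules $\Omega^1$ and $\mho^1$ lie in bidegree $(0,0)$.
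\item\label{B2} Diagrams of isotopic tangles are related by Reidemeister moves and bridge moves \cite{Tur}. The latter commute distant pieces, slide a crossing past a critical point, or cancel a maximum against a minimum. Each move gives a graded homotopy equivalence \cite[Theorem~6.1 and Sections~11.3--11.4]{OS}.
\item\label{B3} The crossing bimodules are defined for every subset $S$, and are restrictions of the ones with all strands upwards. Their operations commute with the derivations $\partial/\partial C_j$: differentiating the output at the bottom of a strand gives the sum of the terms obtained by differentiating one input at its top. This can be read from the formulas in \cite[Sections~5.3--5.5]{OS}.
\end{enumerate}

A tangle is \emph{simple} if it can be isotoped so that all its minima lie above all its maxima. It then has no closed components, and it has a diagram $\beta'(\Omega^1)^p(\mho^1)^q\beta$ with $\beta,\beta'$ braids. Each move in \ref{B2} takes place in a strip containing a simple tangle.

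\begin{lemma}\label{lem:finite}
Let $X$ and $Y$ be multigraded $DA$ bimodules of finite type.
\begin{enumerate}[label=(\alph*)]
\item If their stacked tangles have no closed component, the sums defining $X\DT Y$ are finite. The same holds for tensor products of homogeneous morphisms and homotopies.
\item Let $\overline X$ be the complex given by the operations with no inputs and idempotent output. A homomorphism $X\to Y$ that induces a quasi-isomorphism $\overline X\to\overline Y$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is the argument of \cite[Proposition~3.20]{OS}. Fix the inputs and the initial and final generators. The output then has a fixed degree, so its weights are bounded. For each arc of either tangle, the multigrading determines the difference between the total weights at its ends. Following a component to the top or bottom therefore bounds the total weight passed from $Y$ to $X$ at each middle point. By unitality, only finitely many sequences contribute. Finite type leaves finitely many final generators.

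(b) Choose a contraction $h$ of the reduced complex of the cone. Then $dh=1+r$, where every component of $r$ has an input or a non-idempotent output. For a fixed generator and fixed inputs, $r^N$ vanishes for large $N$, because degrees are bounded above. So $dh$ is invertible and the cone is contractible.
\end{proof}

\begin{lemma}\label{lem:mor}
If $X$ is finite dimensional and lies in bidegree $(0,0)$, the homology of its endomorphism complex vanishes for $M>0$. For $X=\Id$, this homology vanishes in positive degree and is $\F$ in degree zero.
\end{lemma}
\begin{proof}
Filter the complex by the total weight of the inputs and the output. This filtration is complete in each bidegree. The homology of the associated graded complex is a summand of
\[\Hom_\F(X,X)\otimes H(\Alg_{S'})\otimes\Ext_{\Alg_S}(\kk,\kk).\]
The vanishing statements now follow from Lemma~\ref{lem:ext}.

For $X=\Id$, that lemma also shows that a class of degree zero is determined by its component of weight zero. This is a function $c$ on the idempotents. The cycle equation with the single input $\I_\x L_i\I_\y\neq0$ gives $c(\x)=c(\y)$, since this element is not a boundary. So $c$ is constant. The identity is not a boundary, since $\overline X$ has nonzero homology.
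\end{proof}

\section{Factorizations}\label{sec:fact}

\subsection{Derived categories}
Put $\Rlg_S=\Blg[t_i:i\in S]$, with $t_i$ in bidegree $(0,1)$. Let $u_i=t_i$ for $i\in S$ and $u_i=U_i$ otherwise. Give $\eps$ the bidegree $(-2,-n)$, and set
\[w_S=\sum_{i\in S}t_iU_i+\eps\sum_{i=1}^{2k}u_i^n .\]
A \emph{factorization} from $S$ to $S'$ is a bigraded $\Rlg_{S'}$--$\Rlg_S$ bimodule over $\F[\eps]$, with an endomorphism $\delta$ of bidegree $(-1,0)$ satisfying $\delta^2x=w_{S'}x+xw_S$. It is \emph{projective} if the underlying bimodule is.

Let $\Der_\eps$ be the absolute derived category. It is the quotient of the homotopy category by the thick subcategory generated by totalizations of short exact sequences. Define $\Der_0$ and $\Der_1$ in the same way, with $\eps=0$ and $\eps=1$. In $\Der_0$ we keep the bigrading. In $\Der_1$ we keep the degree and the parity of $M$.

By Lemma~\ref{lem:ext}, all the rings involved have finite global dimension. We use three standard consequences \cite[Section~3.6]{Pos}, \cite[Section~7]{Eis}.
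\begin{enumerate}[label=(D-\arabic*)]
\item Every object has a projective model. Morphisms out of a projective factorization are homotopy classes of chain maps.
\item The derived tensor product can be computed whenever one factor is projective over the middle ring.
\item\label{D3} Suppose the differential of a finite resolution of $N$ is extended to a factorization by terms that do not lower the resolution degree. Then the result is isomorphic to $N$ with the induced differential. Such an extension exists for every finite projective resolution of a bimodule on which $w_{S'}$ and $w_S$ act equally.
\end{enumerate}
We write derived tensor products by juxtaposition, and $\Id$ for the diagonal bimodule. Let $\{a,b\}$ be the factorization with basis $1,C$ and differential $\delta1=aC$, $\delta C=b$. If $a$ acts injectively on $Y$, then \ref{D3} gives $Y\otimes\{a,b\}\cong Y/aY$, carried by the generator $C$.

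\subsection{The Koszul transform}
In this subsection $\eps=0$. As in \ref{D3}, extend the differential of $\Delta$ to $\Delta[t_1,\dots,t_{2k}]$ so that its square is $\sum_jt_j(U_j\otimes1+1\otimes U_j)$. Setting $t_j=0$ for $j\notin S$ gives a model $\Delta_S$ of $\Id$.

Let $Q=\Alg_S[t_i:i\in S]$, with differential $d+\sum t_iC_i$, regarded as an $\Alg_S$--$\Rlg_S$ bimodule. Let $Q'$ be the same space regarded as an $\Rlg_S$--$\Alg_S$ bimodule, shifted so that $\prod_{i\in S}C_i$ has bidegree $(0,0)$. Put $\Theta=Q\otimes_{\Rlg}\Delta_S$. For a $DA$ bimodule $X$ and a projective factorization $Z$, both of finite type, define
\[\Phi(X)=Q'\DT X\DT\Theta,\qquad \Psi(Z)=Q\otimes_{\Rlg} Z\otimes_{\Rlg} Q'.\]

The sums defining $\Phi$ on objects and morphisms are always finite. Indeed, each term of the differential of $\Theta$ either lowers the resolution degree in $\Delta$ or multiplies by some $t_i$, and the power of the $t_i$ is bounded by degree. So $\Phi(X)$ is a projective factorization, and it has finite rank if $X$ is finite dimensional. In the other direction, $\Psi(Z)$ is a $DA$ bimodule of finite type.

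\begin{prop}\label{prop:transform}
For multigraded bimodules of finite type, as long as no closed components occur, there are natural equivalences
\[\Phi(\Id)\cong\Id,\qquad\Phi(X\DT Y)\cong\Phi(X)\Phi(Y),\qquad\Psi\Phi(X)\simeq X.\]
Moreover, $\Psi$ is injective on homotopy classes of morphisms.
\end{prop}
\begin{proof}
The bimodule $Q'\otimes_{\Alg}Q$ is the product of the factorizations $\{t_i+t_i',U_i\}$, where $t_i$ and $t_i'$ are the two copies of the variable. So it is isomorphic to $\Id$. This gives the first equivalence, and also a natural isomorphism $\Phi\Psi(Z)\cong Z$. The latter proves the last statement.

Put $J_0=Q\otimes_{\Rlg}Q'$ and $J=\Theta\otimes_{\Rlg}Q'$. There are homomorphisms $J\to J_0\leftarrow\Id$. The first is the augmentation of $\Delta$. The second is multiplication by $\prod_{i\in S}(C_i\otimes1+1\otimes C_i)$. The complex $\overline{J_0}$ is the Koszul complex with differential $\sum t_iC_i$, whose homology is $\kk\cdot\prod C_i$. The map $\overline J\to\overline{J_0}$ is a quasi-isomorphism, as one sees by filtering by the numbers of $t_i$ and of $C_i$. By Lemma~\ref{lem:finite}(b), both homomorphisms are homotopy equivalences. Finally,
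\[\Phi(X)\Phi(Y)=\Phi(X\DT J\DT Y),\qquad\Psi\Phi(X)=J_0\DT X\DT J,\]
and Lemma~\ref{lem:finite}(a) allows us to remove $J$ and $J_0$.
\end{proof}

\begin{prop}\label{prop:vanish}
If $D$ is a diagram of a simple tangle, the endomorphisms of $\Phi X(D)$ in $\Der_0$ vanish for $M>0$. The endomorphisms of $\Id$ in $\Der_0$ vanish in positive degree and are spanned by the nonzero identity in degree zero.
\end{prop}
\begin{proof}
By \ref{B2} and Proposition~\ref{prop:transform}, braids give invertible factorizations. We may therefore take $D=(\Omega^1)^p(\mho^1)^q$. The endomorphisms of $\Phi X(D)$ inject into those of $X(D)$, compatibly with identities. Now apply Lemma~\ref{lem:mor}.
\end{proof}

\section{The deformed bimodules}\label{sec:deform}

We construct objects $\ZZ_\eps$ of $\Der_\eps$ that reduce at $\eps=0$ to the transforms of the elementary bimodules. Write $[a,b]=(a^n+b^n)/(a+b)$.

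\subsection{Crossings}
Let $X$ be a crossing bimodule with all strands upwards, and form $\Theta$ using all the $t_j$. Number the strands at the top, and mark variables at their bottom ends with primes. The only term of the differential of $\Theta$ that involves $C_j$ is $t_jC_j$. By \ref{B3} and unitality, the differential of $X\DT\Theta$ has derivative $t_j$ with respect to $C_j'$. It therefore equals $\delta^0+\sum t_jC_j'$, where $\delta^0$ involves no $C_j'$ and
\begin{equation}\label{eq:cross}
(\delta^0)^2=\sum_jt_j(U_j+U_j').
\end{equation}

Given an orientation $S$, use the differential $\delta^0$ and discard the $C_j'$. Let $t_j$ act on both sides for $j\in S$, and substitute $t_j=\eps[U_j,U'_j]$ for $j\notin S$. This is a factorization. It is homogeneous, because reversing a strand changes the bigrading by a multiple of its coordinate in the multigrading. Tensoring with $\{t_j+t_j',\,U_j'+\eps[t_j,t_j']\}$ for $j\in S$ gives a projective model of finite rank. At $\eps=0$, this model is exactly the transform of the crossing bimodule for $S$.

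\subsection{The maximum and the minimum}
Put $\Blg_1=\Blg(2k,k)$ and $\Blg_2=\Blg(2k+2,k+1)$. Of the strands $1$ and $2$, let $a$ be the upward one and $b$ the downward one. Let $\I\in\Blg_2$ be the sum of the $\I_\x$ with $x_1=1$. Let $\I'$ be the sum of those with $\x\cap\{0,1,2\}=\{0,1\}$. Shifting indices by two embeds $\Blg_1$ in $\I\Blg_2\I$.

With its $C_i$ removed, the bimodule $\Omega^1$ of \cite[Section~8]{OS} is the $\Blg_2$--$\Blg_1$ bimodule
\[\Lambda=\Blg_2\I'\oplus\Blg_2\I .\]
Its differential is right multiplication by $R_2R_1$ on the first summand and by $L_1L_2$ on the second, and squares to $U_1U_2$. One recovers $\Omega^1$ by adjoining the $C_i$ and adding $C_aU_b$ to the differential. Define
\[F_0=\Blg_2\I/\Blg_2R_2R_1,\qquad G_0=\I\Blg_2/L_1L_2\Blg_2 .\]
By \cite[Section~9.2]{OS}, $\mho^1$ is homotopy equivalent to $G_0$ with the $C_i$ adjoined and with differential $d+C_aU_b$. The generators of $\mho^1$ have bidegree $(-1,-\frac12)$ as algebra elements, so the element $1$ of this model has bidegree $(1,\frac12)$.

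Let $O=\F[U_1,U_2]/(U_1U_2)$, and let $e\in\Blg_1$ be the sum of the $\I_\x$ with $0\notin\x$.

\begin{lemma}\label{lem:basis}
(a) We have $G_0\I'=0$ and $U_1U_2G_0=0$. As a left module,
\[G_0=(\Blg_1\otimes\F[U_1])L_1\ \oplus\ (\Blg_1\otimes O)\ \oplus\ (\Blg_1e\otimes\F[U_2])R_2 .\]
The summands correspond to right idempotents $\y$ with $y_1=0,1,2$.

(b) Right multiplication by $R_2R_1$ is injective on $\Blg_2\I'$.

The anti-automorphism gives the corresponding statements for $F_0$ and $L_1L_2$.
\end{lemma}
\begin{proof}
(a) This is \cite[Lemma~9.3]{OS} without the $C_i$. Consider a monomial in $\I_\x\Blg_2\I_\y$ with $x_1=1$. Suppose that $y_1=0$ and it has positive weight at $2$, or that $y_1=1$ and it has positive weight at both $1$ and $2$. Then it is divisible by $L_1L_2$ if $2\in\x$, and it is zero if $2\notin\x$. If $y_1=2$, it is killed by $U_1$. The remaining monomials are the ones listed. The generating intervals that can annihilate them are those of $\Blg_1$, shifted by two.

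(b) Let $\I_\x$ be a summand of $\I'$, and obtain $\x'$ from $\x$ by replacing $0,1$ with $1,2$. Any $\y$ close to $\x$ is close to $\x'$. The pairs $(\y,\x)$ and $(\y,\x')$ have the same generating intervals, with two exceptions. An interval $[3,j]$ becomes $[2,j]$ if $\y$ begins with $0,2$, and it becomes $[1,j]$ if $\y$ begins with $1,2$. In these cases multiplication by $R_2R_1$ takes the generator to $U_2$, respectively $U_1U_2$, times the generator. Otherwise it takes generator to generator.
\end{proof}

Let $F$ and $G$ be obtained from $F_0$ and $G_0$ by adjoining $\eps$ and the $t_i$ of the other strands, and letting $t_a$ act as $U_b$. Place $1\in F$ in bidegree $(0,0)$ and $1\in G$ in bidegree $(0,-\frac12)$. The element $t_aU_a+\eps(t_a^n+U_b^n)$ acts as zero on both. So they are factorizations with $\delta=0$.

By Lemma~\ref{lem:basis}(b), the kernel of $\Lambda\to F_0$ is the cone of an isomorphism. Hence $F$ is isomorphic to
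\[\widehat F=\Lambda[t,\eps]\otimes\{t_a+U_b,\ U_a+\eps[t_a,U_b]\},\]
where $t$ stands for all the variables $t_i$ at the bottom and $C$ has bidegree $(0,0)$. This is projective of finite rank as a left module. In the same way, its left dual $\widehat F^\vee$ is isomorphic to $G$ shifted by $(-1,-\frac12)$.

\begin{lemma}
At $\eps=0$ we have $F\cong\Phi(\Omega^1)$ and $G\cong\Phi(\mho^1)$.
\end{lemma}
\begin{proof}
The models of $\Omega^1$ and $\mho^1$ above are ordinary differential bimodules, so $\Theta$ may be replaced by $Q$. The transform is then $\Lambda$, respectively $G_0$, tensored with $\{t_a+U_b,U_a\}$ and with $\{t_i+t_i',U_i\}$ for the other upward strands. Apply \ref{D3}. For $G$, the surviving generator contains the factor $C_a$, which the shift in $Q'$ does not cancel. This moves $1$ from $(1,\frac12)$ to $(0,-\frac12)$.
\end{proof}

\subsection{Relations}
Put $\ZZ_\eps(\Omega^1)=F$ and $\ZZ_\eps(\mho^1)=G$. Every other critical point is isotopic to one of these composed with a braid. We fix such an expression, and an equivalence from \ref{B2}, and use them to define its factorization.

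For an arbitrary diagram $D$, let $\ZZ_\eps(D)$ be the tensor product of its pieces. It has a projective model $Y[\eps]$, with $Y$ of finite type and $\delta=\sum\eps^j\delta_j$. If $D$ has no closed components, Proposition~\ref{prop:transform} identifies $(Y,\delta_0)$ with $\Phi X(D)$.

\begin{prop}\label{prop:lift}
If $D$ and $D'$ are diagrams of the same simple tangle, any graded isomorphism $\Phi X(D)\cong\Phi X(D')$ lifts to an isomorphism $\ZZ_\eps(D)\cong\ZZ_\eps(D')$. In particular, such an isomorphism exists.
\end{prop}
\begin{proof}
We construct a chain map $\sum\eps^jf_j$ by induction on $j$. The obstruction to finding $f_j$ is a morphism in $\Der_0$ of bidegree $(2j-1,jn)$. It vanishes by Proposition~\ref{prop:vanish}. All the $f_j$ have degree zero and distinct bidegrees. By finite type, only finitely many are nonzero on any given element. For the same reason, a contraction of the cone modulo $\eps$ can be corrected to a contraction by a geometric series.
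\end{proof}

Write $\ZZ(D)$ for the specialization at $\eps=1$.

\section{Duality between the maximum and the minimum}\label{sec:dual}

We now work in $\Der_1$. Here $F$ and $G$ denote a maximum and the corresponding minimum, at any position.

\begin{prop}\label{prop:adj}
\begin{enumerate}[label=(\alph*)]
\item $GF\cong\Id\otimes\F[U]/(U^n)$, where $U$ is the variable $u_b$ on the circle and $1$ has degree $n-1$.
\item $F$ is left adjoint to $G$. The unit $\iota\colon\Id\to GF$ has degree $n-1$, and the counit $\sigma\colon FG\to\Id$ has degree $1-n$.
\item $G$ is left adjoint to $F$. The counit $\iota'\colon GF\to\Id$ has degree $n-1$, and the unit $\sigma'\colon\Id\to FG$ has degree $1-n$.
\end{enumerate}
\end{prop}
\begin{proof}
Braids are invertible by Proposition~\ref{prop:lift}, so we may take the leftmost position. Write $\Rlg_1$ and $\Rlg_2$ for the smaller and larger rings. Since $n$ is odd,
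\[f:=\partial w/\partial t_a=U_a+t_a^{n-1}.\]
This acts on $F$ and $G$ as $U_a+U_b^{n-1}$, and it acts injectively by Lemma~\ref{lem:basis}.

(a) Up to the shift $(1,\frac12)$, $GF$ is $\Hom_{\Rlg_2}(\widehat F,F)$. We have $\I'F=0$ and $\I F=\Rlg_1\otimes O$. So this is the cone of $f$ on $\Rlg_1\otimes O$, and $O/fO=\F[U_b]/(U_b^n)$.

(b) This is the usual adjunction between $\widehat F$ and $\widehat F^\vee$.

(c) On a projective factorization, differentiating $\delta^2$ with respect to $t_a$ gives a null-homotopy of $f$. Thus $f$ acts as zero on every object of $\Der_1$, and $G[f^{-1}]$ is a zero object. Hence the connecting map
\[G^+:=G[f^{-1}]/G\longrightarrow G\]
is an isomorphism, of degree $-n$.

We have $O[f^{-1}]=\F[U_1^{\pm1}]\oplus\F[U_2^{\pm1}]$. The sum of the two constant terms is a functional that vanishes on $O$. Composing it with the multiplication $G\otimes F\to\I F=\Rlg_1\otimes O$, localized at $f$, gives a bimodule map
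\[\rho\colon G^+\otimes_{\Rlg_2}F\to\Rlg_1\]
of degree $-1$. By Lemma~\ref{lem:basis}, $G^+$ and $F$ are projective over $\Rlg_1$, with the following generators, where $j\geq1$. Elements in the same column are dual under $\rho$.
\[
\begin{array}{c|ccccc}
G^+&L_1U_1^{-j}&R_2U_2^{-j}&U_1^{-j}&U_2^{-j}&(1,0)\\\hline
F&U_1^{j-1}R_1&U_2^{j-1}L_2&U_1^j&U_2^j&1
\end{array}
\]
Only finitely many of the generators of $G^+$ lie below any given degree. So if $Y$ is bounded above, $\rho$ identifies $F\otimes_{\Rlg_1}Y$ with $\Hom_{\Rlg_1}(G^+,Y)$. For projective $X$, it therefore gives an isomorphism of complexes
\[\Hom(X,F\otimes Y)\cong\Hom(G^+\otimes X,Y).\]
Since $G^+\otimes X$ is projective, both sides compute morphisms in $\Der_1$. Thus $\rho$ is the counit of an adjunction. Transported to $G$, it has degree $n-1$.
\end{proof}

Call a pair $(X,Y)$ \emph{rigid in degree $m$} if $\Hom(X,Y)$ vanishes in degrees above $m$ and is one-dimensional in degree $m$. We call the nonzero morphism of degree $m$ the \emph{generator}.

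\begin{prop}\label{prop:rigid}
\begin{enumerate}[label=(\alph*)]
\item The pairs $(\Id,\Id)$, $(\Id,GF)$, $(GF,\Id)$, $(FG,\Id)$ and $(\Id,FG)$ are rigid. Their generators are $1,\iota,\iota',\sigma,\sigma'$.
\item Rigidity and generators are preserved by multiplying by $F$ on the left, by $G$ on the right, or by a braid on either side.
\item Let $D,D'$ be diagrams of the same simple tangle. Then $\ZZ(D)\neq0$, and there is exactly one isomorphism $\ZZ(D)\to\ZZ(D')$ of degree zero.
\end{enumerate}
\end{prop}
\begin{proof}
Use a model of $\Id$ of finite rank, and filter its endomorphism complex by Alexander grading. The filtration is finite in each degree, and the associated graded complex is the one for $\eps=0$. So $(\Id,\Id)$ is rigid by Proposition~\ref{prop:vanish}. Proposition~\ref{prop:adj}(a) gives the next two pairs. In particular $F$ and $G$ are nonzero, so the units and counits are nonzero. It follows that $\iota$ is the inclusion of $1$ and that $\iota'$ is the coefficient of $U^{n-1}$.

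For (b), adjunction gives
\[\Hom^m(FX,FY)\cong\bigoplus_{j=0}^{n-1}\Hom^{m+2j}(X,Y),\]
and multiplication by $F$ is the inclusion of the summand $j=0$. The same holds for $\Hom^m(XG,YG)$. Braids are invertible. This proves (b), and (c) follows from (b) and Proposition~\ref{prop:lift}. Finally, the two adjunctions identify $\Hom(FG,\Id)$ and $\Hom(\Id,FG)$ with shifts of $\Hom(G,G)$. This completes (a).
\end{proof}

\section{Construction and invariance of the cobordism maps}\label{sec:cob}

\subsection{Isotopies}
Tangles with a horizontal closed component form a set of infinite codimension. We perturb all paths and homotopies to avoid them.

\begin{prop}\label{prop:natural}
Each tangle $T$ has an object $\ZZ(T)$, which is canonically isomorphic to $\ZZ(D)$ if $T$ is presented by a diagram $D$. An isotopy induces an isomorphism that depends only on its homotopy class. If the isotopy is supported in a horizontal strip, this isomorphism is the one for that strip, tensored with identities.
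\end{prop}
\begin{proof}
Let $h$ be the height and $\pi$ the projection to $\R^2$. Call an interval $[a,b]$ \emph{thin} if $T\cap h^{-1}[a,b]$ lies in the interior of a finite union of closed arcs of $T$ with the following properties. The arcs have disjoint images under $\pi$, and on each arc either $\pi$ is an embedding or $h$ has no critical point. This condition is open in $T$ and passes to subintervals.

Every height $a$ has a thin neighborhood. Indeed, $\pi$ is injective on the compact set $T\cap h^{-1}(a)$. It is an immersion at the critical points of $h$, and the other points of this set are isolated. So a small neighborhood of the set provides the arcs.

If $a$ and $b$ are regular values and $[a,b]$ is thin, the part of $T$ between them is simple. To see this, change heights along the arcs that $\pi$ embeds. Each resulting component can be made monotone, or a single maximum near the bottom, or a single minimum near the top.

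A \emph{level} is a regular height, together with a homotopy class of paths from the points of $T$ at that height to the standard configuration. A \emph{slicing} is a finite set of levels, at distinct heights, that divides $[0,1]$ into thin intervals. It cuts $T$ into isotopy classes of simple tangles. Choose diagrams for these and tensor their objects together.

By Proposition~\ref{prop:rigid}(c), a change of diagrams or the deletion of some levels gives a canonical isomorphism, and these isomorphisms are compatible with composition. Given finitely many slicings, Sard's theorem provides another whose heights differ from all of theirs. Its union with each of them is again a slicing. So the objects of all slicings form a transitive system, which we call $\ZZ(T)$.

A slicing of $T$ remains a slicing of all nearby tangles, with the same isotopy classes of pieces. Hence $T\mapsto\ZZ(T)$ is a local system, which gives the claim about isotopies. The other claims follow by using slicings that contain the levels between the pieces of $D$, or the two levels bounding the strip.
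\end{proof}

\subsection{Morse moves}
A \emph{Morse datum} on $T$ is one of the following: an oriented disk disjoint from $T$; a disk bounded by a component of $T$ and otherwise disjoint from it; or a band attached compatibly with the orientation. Surgery on it is a birth, a death or a saddle, respectively.

The datum is in \emph{standard position} if it occupies a strip of a diagram in which the surgery is $\Id\to GF$, $GF\to\Id$ or $FG\to\Id$. We then assign to it the map $\mu=\iota$, $\iota'$ or $\sigma$, tensored with identities.

\begin{lemma}\label{lem:morse}
Suppose two Morse data in standard position are joined by an isotopy. Then the induced isomorphisms for the tangles before and after surgery intertwine the two maps.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:natural}, we may change the isotopy by a homotopy. Shrink the datum into a small rigid box. A path in $SO(3)$ between standard positions of the box is homotopic to a product of half turns about two axes: the vertical, and the normal to the plane of the diagram. So we may assume that the isotopy consists of such half turns, supported near the box, and of generic isotopies in which the box is only translated.

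Moves away from the height of the box commute with $\mu$, since they act on other tensor factors. Each remaining move takes place in a strip. We show that the two maps for that strip are nonzero, and that one of them is the generator of a rigid pair. They have the same degree, so they then agree.

If the box passes a crossing or a strand, or makes a vertical half turn, both maps are $\mu$ multiplied by braids. Proposition~\ref{prop:rigid}(b) applies.

If the box passes the height of a distant maximum $F'$, we compare the generator $F'\mu$ with $\mu F'$. The latter is nonzero for a birth or a death, since $\iota$ is split injective and $\iota'$ is split surjective. For a saddle, $\sigma F'$ is adjoint to the identity of $GF'\neq0$. Passing a minimum is symmetric.

This settles the case where the box is only translated. Since $G\sigma\colon GFG\to G$ is split surjective, we obtain the following criterion.

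\begin{itemize}
\item[$(*)$] Suppose a saddle has nonzero target. Suppose also that after an isotopy which translates the box, its two lower legs are joined by a minimum directly below it. Then its map is nonzero.
\end{itemize}

It remains to treat a half turn about the normal. This does not move a round disk. For a band, it gives a second map $FG\to\Id$ of degree $1-n$, in which the lower legs of the box bend round to the two top ends. Multiply on the right by the maximum $F$ that joins these ends. The lower legs are now joined by a planar finger, which can be retracted. By $(*)$ the map is nonzero, so it equals $\sigma$.
\end{proof}

Thus every Morse datum defines a map: isotope it to standard position, apply $\mu$, and isotope back. This map is natural under isotopies of the datum.

\begin{lemma}\label{lem:cancel}
A birth followed by a cancelling saddle induces the identity. So does a saddle followed by a cancelling death.
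\end{lemma}
\begin{proof}
After an isotopy, the first composite is $F\to FGF\to F$. It is the identity by Proposition~\ref{prop:adj}(b).

The second can be isotoped to $G\to GFG\to G$. Its first arrow comes from a band joining the two legs of the minimum, and its second arrow is $\iota'G$. A quarter turn puts this band in standard position, and gives a map $\Id\to FG$ of degree $1-n$. The lower legs of the box now run to the two ends of one of the two strands.

We may assume that this strand has an oppositely oriented neighbor on its other side, by first pulling a finger of the tangle alongside it. Join the strand to its neighbor by a maximum above and a minimum below. Then $(*)$ shows that the map is nonzero. So it is $\sigma'$, and Proposition~\ref{prop:adj}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangles}]
Perturb $\Sigma$ so that time is a Morse function with distinct critical values. At a critical point, the tangent plane of $\Sigma$ lies in the time slice. After a time-preserving isotopy, $\Sigma$ is there the graph of a function $q$ over a flat disk. So crossing the critical time is surgery on a small Morse datum. This datum is determined up to isotopy and can be chosen continuously in families.

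Define $\ZZ(\Sigma)$ to be the composite of the maps of these data and of the isotopies between them. Births and deaths have degree $n-1$ and saddles have degree $1-n$, which gives the degree formula.

By Cerf's theorem \cite{Cerf}, time remains such a function along a generic path of cobordisms, except at finitely many moments. Between these moments the map is constant, by Proposition~\ref{prop:natural} and Lemma~\ref{lem:morse}. At an exceptional moment one of two things happens.

The first is that two critical values cross. The two data are disjoint, so we can put them in standard position at different heights, where their maps commute. The second is that $q$ passes through the family $\xi^3-\lambda\xi\pm\eta^2$. This is the situation of Lemma~\ref{lem:cancel}.

Compatibility with composition in time holds by definition. Compatibility with stacking holds because all the maps are supported in strips, and maps on different tensor factors commute.
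\end{proof}

\section{The maps on the Kauffman-state complex}\label{sec:limit}

We now let $n$ vary. Let $D$ be a diagram of a long knot, so that $X(D)$ is a type $D$ structure. As in \cite[Section~11.4]{OS}, $C^-(D)$ is obtained by pairing it with a fixed differential module. In the gradings used here $U$ has bidegree $(0,1)$, and an element of bidegree $(M,A)$ lies in $H^-_{M-2A}(K,-A)$.

\subsection{Removing the potential}
Let $Z$ be a minimal projective model of $\Phi X(D)$. It has finite rank and does not depend on $n$. Cancelling a contractible summand gives $\ZZ_\eps(D)\cong(Z[\eps],\sum\eps^j\delta_j)$. The same applies to any diagram without closed components.

\begin{lemma}\label{lem:large}
Let $Z_0,Z_1$ be two such models, or duals of such models. There is a number $n_0(Z_0,Z_1)$ with the following property. For $n\geq n_0$ and any integer $\chi$, setting $\eps=1$ is a bijection from morphisms in $\Der_\eps$ of bidegree $(\chi,\chi/2)$ to morphisms in $\Der_1$ of degree $(n-1)\chi$ and parity $\chi$.
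\end{lemma}
\begin{proof}
A map in $\Der_1$ of this degree and parity is a sum of components of bidegree $(\chi+2j,\chi/2+jn)$, with $j\in\mathbb Z$. It lifts to $\F[\eps]$ exactly when the components with $j<0$ vanish. Such a component has $M-2A\geq2(n-1)$. The same bound holds for the components of a homotopy with $j<0$.

On the other hand, $M-2A\leq0$ on $\Rlg_S$. So $M-2A$ is bounded above on all maps from $Z_0$ to $Z_1$, independently of $n$.
\end{proof}

Let $\Sigma$ be a connected cobordism of genus $g$ between long knots, and put $\chi=-2g$. Births and deaths have odd parity, as do saddles, so $\ZZ(\Sigma)$ has parity $\chi$. For large $n$, lift it by Lemma~\ref{lem:large} and set $\eps=0$. This gives a morphism
\[\varphi_n(\Sigma)\colon\Phi X(D_0)\to\Phi X(D_1)\]
of bidegree $(-2g,-g)$. It is invariant under isotopy, and it respects composition once $n$ is large for the knots involved.

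\begin{prop}\label{prop:stable}
For large $n$, $\varphi_n(\Sigma)$ is independent of $n$.
\end{prop}
\begin{proof}
Consider first any movie of diagrams with no deaths. We may put its births and saddles in the leftmost position. Their maps are then the unit and counit for $\widehat F$. These are defined over $\F[\eps]$, and their reductions at $\eps=0$ do not involve $n$. For each move in \ref{B2}, the map is the specialization of a lift of the fixed equivalence, by Propositions~\ref{prop:lift} and~\ref{prop:rigid}(c). So the map of the whole movie lifts to $\F[\eps]$, with a reduction independent of $n$.

In general, isotope $\Sigma$ so that the births come first and the deaths last \cite{KSS}. Since $\Sigma$ is connected, we can reorder the saddles so that some intermediate slice is a long knot $K$. The part before $K$ has no deaths. So it remains to treat a cobordism $\Sigma\colon K\to K_1$ with no births.

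Let $K^\dagger$ be the reflection of $K$ in a horizontal plane, with reversed orientation. There are standard cobordisms $\emptyset\to K^\dagger K$ and $KK^\dagger\to\Id$ which satisfy the triangle identities up to isotopy. The first of these, $e_K$, is built from one birth for each maximum and one saddle for each minimum. It has no deaths. Bending $\Sigma$ round gives a cobordism $\Sigma^\dagger\colon K_1^\dagger\to K^\dagger$ with no deaths, and an isotopy
\[(1_{K^\dagger}\,\Sigma)\circ e_K\ \sim\ (\Sigma^\dagger\,1_{K_1})\circ e_{K_1}.\]

Regard the elements given by $e_K$ and by the right-hand side as morphisms
\[e\colon\ZZ(K^\dagger)^\vee\to\ZZ(K),\qquad v\colon\ZZ(K^\dagger)^\vee\to\ZZ(K_1).\]
Then $\ZZ(\Sigma)\circ e=v$, and $e$ is an isomorphism by the triangle identities. By Lemma~\ref{lem:large}, this equation and the inverse of $e$ lift to $\F[\eps]$ for large $n$. Setting $\eps=0$ gives $\varphi_n(\Sigma)=v_0\circ e_0^{-1}$, where the subscript denotes reduction. By the first paragraph, $v_0$ and $e_0$ are independent of $n$.
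\end{proof}

\subsection{Proof of \ref{F1}--\ref{F4}}
Apply $\Psi$ to the stable value of $\varphi_n(\Sigma)$. By Proposition~\ref{prop:transform}, this gives a homotopy class of morphisms $X(D_0)\to X(D_1)$. Let $C^-(\Sigma)$ be the induced chain map.

Its bidegree is $(-2g,-g)$, which gives \ref{F1}. Properties \ref{F2} and \ref{F3} follow from Theorem~\ref{thm:tangles}. For \ref{F4}, the first paragraph of the last proof identifies $\varphi_n$ of a move with the transform of its local equivalence, tensored with identities. By the naturality in Proposition~\ref{prop:transform}, applying $\Psi$ returns the map of \cite{OS}. \qed

\section{Ribbon concordances}\label{sec:ribbon}

We prove \ref{F5}, following the argument of \cite{ZemR} in the form given for Khovanov homology in \cite{LZ}.

Multiplication by $u_i$ at a level defines an endomorphism, called a \emph{dot}. The dots at the two ends of an arc of an elementary piece agree in $\Der_1$. For critical points and for upward strands of crossings, this holds by definition. For a downward strand of a crossing, differentiate \eqref{eq:cross} with respect to $t_j$ before substituting.

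Our maps are bimodule maps, so they commute with dots on the boundaries of their strips. A dot may therefore be moved anywhere on its component of a cobordism. By Propositions~\ref{prop:adj} and~\ref{prop:rigid}, the identity of a small circle is
\[\sum_{j=0}^{n-1}U^j\,\iota\,\iota'\,U^{n-1-j}.\]
Also, $\iota'U^j\iota$ is $1$ for $j=n-1$ and is zero otherwise.

Let $\Sigma$ be a concordance with no deaths, and let $\overline\Sigma$ be its reverse. As observed in \cite{ZemR}, $\overline\Sigma\circ\Sigma$ is obtained from the product cobordism and some trivial spheres by joining them with tubes. The tubes form a tree on these components.

Cut each tube using the first formula. A sphere that is a leaf of the tree must receive all $n-1$ dots from its tube, leaving none for its neighbor. By induction only one term survives, and it has no dots on the product. Hence $\ZZ(\overline\Sigma\circ\Sigma)$ is the identity for every $n$, and
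\[C^-(\overline\Sigma)\circ C^-(\Sigma)\simeq\Id .\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
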